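\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KL}{\mathrm{KL}}

\title{The Optimal Speed of Social Learning with Many States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how fast privately informed agents can be made to learn by a planner who controls what they are told about earlier actions. The model has finitely many states and actions, general payoffs, and general private signals. We show that the least total welfare loss of the first $T$ agents equals, up to constant factors, the length of a shortest path computed from the signal distribution. One policy attains this rate at all horizons. This gives a necessary and sufficient condition for efficient learning, that is, for a finite total loss. When distinct states call for distinct actions, or the problem is monotone, the condition is an explicit integral test. When the loss is logarithmic, we find its exact constant. Brandl, Huang and Jain proved that, with two states and regular tails, disclosure cannot restore efficiency. With three states it can: the planner speeds up learning by keeping agents in doubt about a decoy state.
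\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How much welfare must a society lose while it learns from the choices of its members? A well-informed agent seldom errs, but she also seldom uses her private signal, so her action teaches little to those who follow. A platform or a public agency can manage this conflict by choosing what to report about past behavior. We ask what the best reporting policy achieves.

We study short-lived Bayesian agents who act in sequence. Each sees a private signal and a message from a planner, who observes only past actions. As in \citet{RV19}, learning is \emph{efficient} if the expected total loss of all agents is finite. For two states and signals with power-law tails, \citet*{BHJ26} proved an impossibility theorem: if learning is inefficient under full disclosure, it is inefficient under every disclosure policy, even when the planner also has a finite budget for transfers. Their theorem does not say how large the unavoidable loss is, what happens for other signals, or whether the impossibility extends beyond two states.

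We answer these questions for finite decision problems in which each state has a unique optimal action. Signals may be bounded or unbounded, discrete or multidimensional, and need not be symmetric or have regular tails. Our main result (Theorem~\ref{thm:main}) gives the order of the least loss of the first $T$ agents. Unless there are two states that call for different actions and that no policy can tell apart, this loss is of order $D(T)$. Here $D(T)$ is the least cost of pushing the odds of the relevant wrong states down to $1/T$, when each halving of the odds has a price read off the signal distribution. Efficient learning is attainable if and only if $D$ is bounded.

In the two leading classes of models, $D$ has a closed form (Theorem~\ref{thm:integral}). Let $F_{ki}$ be the distribution function, in state $k$, of the private belief in state $i$, and let $\widehat F_{ki}$ be its concave envelope. If distinct states call for distinct actions, or if the problem is monotone, the optimal loss is of order
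\[
\sum_{i,k}\int_{1/T}^1\frac{dx}{\widehat F_{ki}(x)},
\]
where the sum is over pairs of states with different optimal actions. For Gaussian or bounded signals the order is $\log T$. Theorem~\ref{thm:constant} identifies the coefficient of $\log T$ as the value of a static information design problem.

These results show that the impossibility theorem depends on there being only two states. We give a three-state problem with power-law tails in which full disclosure is inefficient, and in which no policy is efficient once any one state is deleted. Yet with all three states, disclosure alone achieves efficiency (Corollary~\ref{cor:decoy}).

The mechanism is as follows. Suppose the planner believes that the state is $i$ and wants to rule out $k$. He needs agents who would sometimes leave the herd if the state were $k$. They need not leave it because they suspect $k$. Signals that are common in state $k$ may be much stronger evidence for a third state $j$, and then a slight doubt about $j$ is enough to make agents act on them. The planner creates this doubt by occasionally sending the same message when he believes that the state is $j$. We call $j$ a \emph{decoy}. Under full disclosure a good decoy is soon ruled out and stops working. The planner can keep it alive at little cost, and our lower bound shows that no other use of information improves on this by more than a constant factor.

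\subsection*{Related Literature}
The model descends from \citet{Ban92}, \citet*{BHW92} and \citet{SS00}. For two states, \citet*{HMT18} study the speed of learning, and \citet{RV19} show that efficiency under full disclosure is governed by the integral of $1/F$, where $F$ is the distribution function of private beliefs. They ask whether other feedback policies can do better. The closest paper to ours is \citet{BHJ26}, which answers no for symmetric tail-regular signals. Our lower bound develops their idea of bounding the movement of the planner's belief by the agents' mistake probabilities.

With many states, \citet{AMF21} and \citet*{KLLR24} give conditions under which learning eventually occurs. We know of no earlier characterization of efficient learning, or of the optimal loss, in this setting with more than two states.

Withholding the history from some agents is a familiar way to generate information \citep{Sgr02,ADLO11}. For binary signals, \citet*{PRSS20} find the optimal frequency of agents who ignore the history, and the resulting error of order $1/t$. \citet{Sug26} obtains asymptotic learning from bounded signals on a deterministic network, again with two states.

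In the literature on incentivized exploration, information comes from the outcomes of actions \citep*{KMP14,CH18,KL26}. We borrow from it the device of pooling rare exploratory messages with informative ones. Our notion of learnability is modeled on the explorable actions of \citet*{MSSW16}. The program in Theorem~\ref{thm:constant}, and the change-of-measure argument for its lower bound, are modeled on \citet{LR85} and \citet{GL97}.

\section{Model}\label{sec:model}

\subsection{Setup}
The state $\theta$ is drawn from a set $\Theta$ of $n\ge2$ elements according to a full-support prior $\mu$. We write $\PP_k$ and $\EE_k$ for probability and expectation given $\theta=k$. Agent $t=1,2,\dots$ chooses an action $a_t$ from a finite set and suffers the loss $\ell(a_t,\theta)\in[0,1]$. In each state $k$ exactly one action $a^*(k)$ has zero loss, and $a^*$ is not constant. Any utility function with a unique, non-constant optimal action can be normalized in this way. Let $\underline\ell$ be the least positive loss, and let
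\[
S_i=\{k:a^*(k)=a^*(i)\},\qquad N_i=\Theta\setminus S_i .
\]
\emph{State matching} is the case in which the actions are the states and $\ell(a,k)=\one\{a\ne k\}$.

Given $\theta=k$, private signals are i.i.d.\ with density $f_k$ with respect to a common measure. We assume that all Kullback--Leibler divergences $\KL(f_j\|f_k)$ are finite. In particular no signal rules out a state, and we take the densities to be positive.\footnote{Our criteria for efficiency need only positive densities; see the remark after the proof of Lemma~\ref{lem:lower}.} The \emph{private belief} is the vector with coordinates $q_k=f_k/\sum_jf_j$, and $q(C)=\sum_{k\in C}q_k$. Since $f_k=q_k\sum_jf_j$,
\begin{equation}\label{eq:small}
\PP_k[q_k\le\eps]\le n\eps .
\end{equation}
Together with finite divergences, this gives $\EE_j[\log(1/q_k)]<\infty$ for all $j,k$.

\subsubsection*{Efficiency Criterion}
Let $e_t=\EE[\ell(a_t,\theta)]$ and $R_T=\sum_{t\le T}e_t$. Learning is \emph{efficient} if $\sup_TR_T<\infty$, which is equivalent to a finite expected number of wrong actions. We write $u_T\asymp v_T$ if $u_T/v_T$ is bounded away from zero and infinity over $T\ge2$. Constants may depend on the prior, the losses and the signals, but not on $T$ or the policy.

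\subsection{Planner's Intervention}
The planner's history consists of past actions, past messages and his own random draws. A \emph{disclosure policy} specifies the distribution of the message $m_t$ given this history. The planner commits to the policy. Agent $t$ knows the policy and the date, and observes $m_t$ and her own signal. Let $R_T^*$ be the infimum of $R_T$ over disclosure policies.

Our lower bounds also allow \emph{transfers}, as in \citet{BHJ26}. Agent $t$ is then offered $\tau_t(a,m_t)\ge0$ for taking action $a$, and the \emph{budget} is $B_T=\sum_{t\le T}\EE[\max_a\tau_t(a,m_t)]$. There are no transfers unless we say so.

\subsection{Agents' Decisions Under Intervention}
A message has \emph{weights} $w\in(0,\infty)^\Theta$ if its likelihood in state $k$ is proportional to $w_k$. Its recipient minimizes $\sum_k\mu_kw_kq_k(\ell(a,k)-\tau_t(a,m_t))$, breaking ties by a fixed order. Let $K_k(\cdot\mid w)$ be the law of her action in state $k$ when there are no transfers.

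Put $\Gamma=3/(\underline\ell\min_k\mu_k)$. If no offer exceeds $\underline\ell/2$, then for every state $i$,
\begin{equation}\label{eq:deviate}
a_t\ne a^*(i)\quad\Longrightarrow\quad\sum_{k\in S_i}w_kq_k\le\Gamma\sum_{k\in N_i}w_kq_k .
\end{equation}
Indeed, net of transfers, leaving $a^*(i)$ costs at least $\underline\ell/2$ on $S_i$ and gains at most $3/2$ on $N_i$.

\subsubsection*{Learnability}
If the first agent ignores her signal, no policy produces any information. To account for obstacles of this kind, define partitions of $\Theta$ recursively, starting from $\Pi_0=\{\Theta\}$. States $i$ and $j$ share a cell of $\Pi_{m+1}$ if they share a cell of $\Pi_m$ and $K_i(\cdot\mid w)=K_j(\cdot\mid w)$ for all weights $w$ that are constant on the cells of $\Pi_m$. The sequence stabilizes within $n-1$ steps, and we call the final cells \emph{classes}. Lemma~\ref{lem:classes} shows that the planner can learn the class and nothing more.

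The problem is \emph{learnable} if $a^*$ is constant on each class. For instance, if the first agent's action has a different law in every state, then all classes are singletons and the problem is learnable.

\section{A Benchmark}\label{sec:benchmark}

Consider first \emph{full disclosure}, under which each agent sees all earlier actions. Define the pairwise tail
\[
H_{ki}(x)=\PP_k[f_i\le xf_k],
\]
the probability in state $k$ of strong evidence for $k$ against $i$. Signals are \emph{tail-regular} if, for all $k\neq i$, $H_{ki}(x)$ is of order $x^{\alpha_{ki}}$ as $x\to0$, for some $\alpha_{ki}>0$.

\begin{proposition}\label{prop:full}
Suppose the planner uses full disclosure.
\begin{enumerate}
\item[(i)] If $H_{ki}(x)=O(x)$ for some $i$ and some $k\in N_i$, then learning is inefficient.
\item[(ii)] Under state matching, if $\int_0^1dx/H_{ki}(x)<\infty$ for all $k\ne i$, then learning is efficient.
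\end{enumerate}
\end{proposition}

Thus, under state matching with tail-regular signals, full disclosure is efficient exactly when every $\alpha_{ki}$ is below one. This is the criterion of \citet{RV19} applied to each pair of states. The planner's problem does not decompose in this way.

\section{Results}\label{sec:results}

Fix a state $i$, to be thought of as the true one. A \emph{position} is a vector $x\in\{1,\frac12,\frac14,\dots\}^\Theta$ with $x_i=1$. Its coordinates represent the planner's odds of each state against $i$. Let $\xi(x)=\max_{j\in N_i}x_j$, and for $z>0$ define the set of signals
\[
E(x,z)=\Big\{\sum_{j\in S_i}x_jq_j\le z\,q(N_i)\Big\}.
\]
Roughly, these are the signals that can make an agent leave $a^*(i)$ when her doubt about that action is $z$. Such a doubt costs about $z$ per period, and in state $k$ it takes about $1/\PP_k[E(x,z)]$ periods for such a signal to arrive. Accordingly, the \emph{price} of halving coordinate $k$ at position $x$ is
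\begin{equation}\label{eq:price}
c_k(x)=\min\Big\{1,\ \inf_{z\ge\xi(x)}\frac{z}{\PP_k[E(x,z)]}\Big\},
\end{equation}
with $z/0=\infty$. A \emph{path} starts at $(1,\dots,1)$, and each of its steps halves one coordinate outside the class of $i$. In a learnable problem, let
\[
D_i(T)=\text{the least total price of a path that reaches }\xi(x)\le1/T,
\]
and let $D(T)=\max_iD_i(T)$. Prices are nondecreasing in $x$ and satisfy $\xi(x)\le c_k(x)\le1$. Hence the minimum exists, and $1\le D_i(T)\le n\lceil\log_2T\rceil$ for $T\ge2$.

\begin{theorem}\label{thm:main}
If the problem is not learnable, then $R_T^*\asymp T$. If it is learnable, then:
\begin{enumerate}
\item[(i)] $R_T^*\asymp D(T)$, and there is a single disclosure policy with $R_T\asymp D(T)$.
\item[(ii)] Some disclosure policy makes learning efficient if and only if $D$ is bounded.
\item[(iii)] If all classes are singletons, there is $c>0$ such that $R_T+B_T\ge cD(T)$ for every disclosure policy and all transfers.
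\end{enumerate}
\end{theorem}

The optimal loss is therefore either linear or at most logarithmic. Once the classes are known, its order does not depend on the prior, and it depends on payoffs only through which states share an optimal action. When classes are singletons, a finite budget does not improve it.

\subsection*{An Integral Test}
Let $F_{ki}(x)=\PP_k[q_i\le x]$, let $\widehat F_{ki}$ be its least concave majorant on $[0,1]$, and put
\[
I(T)=\sum_i\sum_{k\in N_i}\int_{1/T}^1\frac{dx}{\widehat F_{ki}(x)} .
\]
Call the problem \emph{monotone} if states are linearly ordered, signals are real, $f_k/f_j$ is nondecreasing whenever $k>j$, and each $S_i$ is an interval.

\begin{theorem}\label{thm:integral}
In every problem there is $c>0$ such that $R_T+B_T\ge cI(T)$ for every disclosure policy and all transfers. Suppose that the problem is learnable, and that either $a^*$ is one-to-one or the problem is monotone. Then $R_T^*\asymp I(T)$, and some disclosure policy makes learning efficient if and only if
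\[
\int_0^1\frac{dx}{\widehat F_{ki}(x)}<\infty\qquad\text{whenever }a^*(k)\ne a^*(i).
\]
\end{theorem}

If $F_{ki}(x)=O(x)$ for one such pair, then $I(T)\asymp\log T$. With two states, this gives a quantitative form of the finite-budget impossibility in \citet{BHJ26}, and extends that impossibility to all thinner tails, as they conjectured.\footnote{Their theorem also shows that the offers must approach the full stake infinitely often, almost surely. We do not generalize that statement.}

With more states, $F_{ki}$ counts strong evidence against $i$ in favor of \emph{any} state, whereas $H_{ki}$ counts only evidence in favor of $k$. The gap between the two is what a decoy exploits.

\begin{corollary}\label{cor:decoy}
There is a state-matching problem with three equally likely states and tail-regular signals such that:
\begin{enumerate}
\item[(i)] learning is inefficient under full disclosure;
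\item[(ii)] if any one state is deleted, learning is inefficient under every disclosure policy and all transfers with a finite total budget;
\item[(iii)] with all three states, some disclosure policy makes learning efficient without transfers.
\end{enumerate}
\end{corollary}

In the example, the states are the integers modulo $3$ and the signal is a pair $(h,u)$. The label $h$ is uniform on $\Theta$ and independent of the state. Given $h$, the variable $u\in(0,1)$ has distribution function
\begin{equation}\label{eq:example}
u^\gamma\ \text{ if }\theta=h,\qquad u\ \text{ if }\theta=h+1,\qquad u^\beta\ \text{ if }\theta=h+2,
\end{equation}
where $1<\beta\le2$ and $\beta+1<\gamma\le2\beta$. One may take $\beta=2$ and $\gamma=4$. The planner tests $i$ against $i+2$ with $i+1$ as the decoy.

\subsection*{States That Share an Action}
Two examples show why the general answer is a path rather than an integral. First, keep the signals \eqref{eq:example}, but let $i$ and $i+1$ share an optimal action. Then $E(x,z)\subseteq\{f_i\le zf_{i+2}\}$, which has probability $O(z)$ in state $i+2$ by the proof of Corollary~\ref{cor:decoy}. So $R_T^*$ grows at least logarithmically, although $I(T)$ is bounded. Making the decision problem coarser has removed the decoy.

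Second, the planner may gain by learning a distinction that is irrelevant to payoffs. Let states $1,2,3$ have prior probabilities $0.25$, $0.40$, $0.35$. One action is correct in states $1$ and $3$, the other in state $2$, and mistakes cost one. The signal is $(h,u)$ with $h$ uniform, where $u\in(0,1)$ has distribution function $u^3$ if $\theta=h$ and is uniform otherwise. All classes are singletons.\footnote{The first agent chooses $a^*(2)$ when $h=1$ and $u^2<1/15$, when $h=2$ and $u^2>1/2$, and when $h=3$ and $u^2<1/7$. This event has a different probability in each state.} Since $q_2\le3/5$, a path for $i=1$ that never halves $x_3$ pays at least $2/3$ per step. Now fix any $i$ and halve the two other coordinates alternately. When both are at most $2^{-r}$, the set $E(x,4\cdot2^{-r})$ contains $\{h=i,\ u^2\le2^{-r}\}$, so prices are at most $12\cdot2^{-r/2}$. Hence efficient learning is attainable, even though private beliefs in state $2$ are bounded away from one.

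\subsection*{The Exact Constant}
For weights $w$, define the loss and the information that they generate:
\[
L(w)=\sum_{k,a}\mu_kw_kK_k(a\mid w)\ell(a,k),\qquad
J_{ij}(w)=w_i\,\KL\big(K_i(\cdot\mid w)\,\big\|\,K_j(\cdot\mid w)\big).
\]
Both are homogeneous of degree one. Let
\[
\kappa=\inf\Big\{\sum_lL(w^l):\ \sum_lJ_{ij}(w^l)\ge1\text{ for all }i\text{ and all }j\in N_i\Big\},
\]
where $(w^l)$ ranges over finite lists of weights that are constant on classes. The definition of classes implies that $\kappa$ is finite in a learnable problem.

\begin{theorem}\label{thm:constant}
In every learnable problem, $R_T^*=(\kappa+o(1))\log T$.
\end{theorem}

If likelihood ratios are bounded, or signals are Gaussian with a common variance, then $\EE_k[1/q_i]<\infty$. In that case $F_{ki}(x)=O(x)$, so $\kappa>0$ by Theorem~\ref{thm:integral}, and Theorem~\ref{thm:constant} gives the optimal loss to first order.

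\section{Analysis}\label{sec:analysis}

This section states the lemmas behind Theorem~\ref{thm:main} and explains how they fit together. The Appendix contains complete proofs.

\subsection{What the Planner Can Learn}
Fix a set $G\subseteq\Theta$ containing one state from each class.

\begin{lemma}\label{lem:classes}
Under any disclosure policy, states in the same class induce the same law of the planner's history. Conversely, for every $\delta>0$ there is a policy of fixed finite length that outputs a guess in $G$ which, in every state, lies in the true class with probability at least $1-\delta$.
\end{lemma}

We call such a policy an \emph{identification block}. Its loss is bounded by a constant, which is why prices are capped in \eqref{eq:price}.

\subsection{The Cost of Moving the Planner's Belief}
Let $D_i^\circ(T)$ be defined like $D_i(T)$, except that every coordinate other than $i$ may be halved.

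\begin{lemma}\label{lem:lower}
There is $C<\infty$ such that $D_i^\circ(T)\le C(R_T+B_T)$ for every disclosure policy and all transfers. In a learnable problem without transfers, $D_i(T)\le CR_T$.
\end{lemma}

In state $i$, the running minima of the planner's likelihood ratios trace a random path, and we charge its price to the agents' losses. The difficulty is that, at a given history, the agent's belief may be far from the planner's. Bayes' rule controls the ratio of the two on average, and this suffices.

\subsection{Testing with a Decoy}
For the upper bound, assume that the problem is learnable. We first need one path that serves all horizons.

\begin{lemma}\label{lem:path}
For each $i$ there is an infinite path that, for every $T\ge2$, first reaches $\xi(x)\le1/T$ at a total price of at most $4D_i(T)$.
\end{lemma}

The \emph{rank} of a step that halves coordinate $k$ at position $x$ is the integer $r$ with $2^{-r}=\min\{x_k,\xi(x)\}$. Fix
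\[
\eta=\frac1{64n^2},\qquad\delta=\frac{\eta^2}4 .
\]
A \emph{test of $i$ against $k$} is a sequence of periods of fixed length, after which the planner may raise an alarm. The test is \emph{valid} if, conditional on any history at which it begins with the planner guessing $i$, the alarm has probability at most $\delta$ in state $i$ and at least $1-\delta$ in state $k$.

\begin{lemma}\label{lem:test}
There are $\eps_0>0$ and $C<\infty$ with the following property. Let $i\in G$, and consider a step of rank $r$ that halves coordinate $k$ at position $x$, with $c_k(x)\le\eps_0$. Suppose that on an event $\mathcal R$, which is announced to the agents, the planner holds a guess in $G$, and that the numbers $A_{hg}=\PP_h[\mathcal R,\ \mathrm{guess}=g]$ satisfy
\begin{equation}\label{eq:invariant}
\begin{aligned}
A_{hg}&\ge1/2&&\text{if $h$ is in the class of $g$},\\
A_{hg}&\le\eta^{1+r}&&\text{if }h\in N_g,\\
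A_{hi}&\le x_h+\eta^{1+r}&&\text{if }h\in S_i .
\end{aligned}
\end{equation}
Then on $\mathcal R$ he can run a valid test of $i$ against $k$ that contributes at most $Cc_k(x)$ to the expected loss.
\end{lemma}

\subsection{Restarting}
When the planner gives up a guess, he would like to start afresh. But giving up is news about the state, and it could put later agents in a cascade. The next lemma removes this news. Here $\|\cdot\|$ denotes the largest absolute row sum.

\begin{lemma}\label{lem:balance}
Let ``continue'' and ``stop'' be disjoint events known to the planner. Suppose the matrix $A=(\PP_i[\mathrm{continue},\ \mathrm{guess}=g])_{i,g\in G}$ satisfies $\|A-\mathrm{Id}\|\le1/8$, and let $\eps=\max_i\PP_i[\mathrm{stop}]$. By stopping at random at some additional histories in ``continue'', the planner can make the probability of stopping exactly $2\eps$ in every state.
\end{lemma}

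\subsection{Proof Sketch of Theorem~\ref{thm:main}}
The lower bounds come from Lemmas~\ref{lem:classes} and~\ref{lem:lower}. For the upper bound, the planner forms a guess with an identification block. He then runs one test for each step of the paths in Lemma~\ref{lem:path}, in order of rank. Cheap steps use a decoy, and expensive steps use a new identification block. He rejects his guess when half of its tests against some state have raised alarms.

Each test shrinks the bound on the probability of the corresponding wrong guess by the factor $\eta$, while the path asks only for a factor $1/2$. This slack maintains \eqref{eq:invariant}. A correct guess is unlikely ever to be rejected. By Lemma~\ref{lem:balance}, restarts can be made independent of the state, so the total loss is at most twice the loss of one attempt.

\section{Conclusions}\label{sec:conclusion}

We have found the order of the optimal loss in finite social learning problems, and with it a necessary and sufficient condition for disclosure to achieve efficiency. Under full disclosure, efficiency requires frequent strong evidence for the true state against each wrong one. When states call for distinct actions, the planner needs only frequent strong evidence against each wrong state, whichever state that evidence favors.

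Some questions remain open. When $\kappa=0$, our results determine the loss only up to constant factors, so they do not identify the best policy among efficient ones. Our policy also relies on commitment to random messages. It would be interesting to know whether a fixed observation network can sustain a decoy, and what replaces $D(T)$ when there are infinitely many states.

\appendix
\section*{Appendix: Omitted Proofs from the Main Text}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Throughout, $C$ is a finite constant whose value may change between occurrences.

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:full}}]
(i) For any set $V$ of signals and any $x>0$, we have $\PP_k[V]\le H_{ki}(x)+\PP_i[V]/x$. Hence $\PP_k[V]\le C\sqrt{\PP_i[V]}$.

Suppose learning is efficient. In state $i$ the actions eventually equal $a^*(i)$ almost surely. There are countably many such action sequences, so one of them has positive $\PP_i$-probability. Say it equals $a^*(i)$ from date $t_0$ on. Let $w_j(t)>0$ be the probability in state $j$ of its first $t-1$ terms. Let $V_t$ be the set of signals at which agent $t$, after those terms, does not choose $a^*(i)$. For $t\ge t_0$,
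\[
w_j(t+1)=w_j(t)(1-\PP_j[V_t]).
\]
We have $\inf_tw_i(t)>0$, and efficiency gives $\sum_tw_j(t)<\infty$ for $j\in N_i$. Multiplying \eqref{eq:deviate} by $\sum_jf_j$ and integrating over $V_t$ yields
\[
w_i(t)\PP_i[V_t]\le\Gamma\sum_{j\in N_i}\big(w_j(t)-w_j(t+1)\big).
\]
Summation by parts gives $\sum_tt\,\PP_i[V_t]<\infty$. Therefore $\PP_k[V_t]\to0$, and by the Cauchy--Schwarz inequality,
\[
\sum_{s\le t}\PP_k[V_s]\le C\Big(\sum_{s\le t}s\,\PP_i[V_s]\Big)^{1/2}\Big(\sum_{s\le t}\frac1s\Big)^{1/2}=O(\sqrt{\log t}).
\]
So $w_k(t)\ge\exp(-C\sqrt{\log t})$ for large $t$. This contradicts $\sum_tw_k(t)<\infty$.

(ii) We use the improvement principle \citep{ADLO11}. Let $x_t=e_t/(2n^2)$. Some pair $k\ne i$ has $\PP[\theta=k,\ a_t=i]\ge2x_t$. Agent $t+1$ could copy agent $t$, except that she replaces $i$ by $k$ when $f_i\le x_tf_k$. This gains at least $2x_tH_{ki}(x_t)$ in state $k$, loses at most $x_tH_{ki}(x_t)$ in state $i$, and changes no other loss. Thus $e_t-e_{t+1}\ge x_tH_{ki}(x_t)$, and so
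\[
x_t\le2n^2\sum_{k\ne i}\int_{x_{t+1}}^{x_t}\frac{dx}{H_{ki}(x)},
\]
where the sum is over all ordered pairs. Summing over $t$ completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:classes}}]
Suppose the law of the history before date $t$ is constant on classes. Then the weights of $m_t$ are constant on classes. They are positive because the signal densities are. By the definition of classes, the law of $a_t$ given $m_t$ is also constant on classes. The first claim follows by induction on $t$.

For the second claim we show, by induction on $m$, that for every error bound there is a finite block whose law is constant on the cells of $\Pi_m$ and which identifies the cell of $\Pi_m$ within that bound. The empty block serves for $m=0$.

Let $w$ be constant on the cells of $\Pi_m$, scaled so that its coordinates lie in $(0,1)$. Run a block for $\Pi_m$, and let $A$ be the matrix of probabilities of each output given each cell. If the error is small enough, $v=A^{-1}w$ has coordinates in $(0,1)$. After output $g$, send the next agent one message with probability $v_g$ and another message otherwise. These messages have weights $w$ and $1-w$. The law of the extended block is constant on the cells of $\Pi_{m+1}$, and it differs between $i$ and $j$ if $K_i(\cdot\mid w)\ne K_j(\cdot\mid w)$.

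Finitely many such blocks, together with a block for $\Pi_m$, thus distinguish any two cells of $\Pi_{m+1}$. Repeat them many times, telling the agents in each block nothing about the other blocks. The repetitions are independent given the state, so the law of large numbers completes the induction.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:lower}}]
Fix $i$, and write $a=a^*(i)$, $S=S_i$ and $N=N_i$. Let $K_k^t$ be the law of $a_t$ given $m_t$ in state $k$. Put
\[
X_k(t)=\prod_{s<t}\frac{K_k^s(a_s)}{K_i^s(a_s)},\qquad W_k(t)=\EE_i[X_k(t)\mid m_t].
\]
Then $X_k(t)>0$ is the likelihood ratio of $k$ to $i$ for the planner's history together with $m_t$. Hence $W(t)$ is the vector of weights of $m_t$. Define
\[
U_k(t)=\max_{s\le t}\log_2\frac1{X_k(s)},\qquad x_k(t)=2^{-\lfloor U_k(t)\rfloor},\qquad
\Delta_k(t)=\log_2^+\frac{K_i^t(a_t)}{K_k^t(a_t)} .
\]
The positions $x(t)$ start at $(1,\dots,1)$ and are nonincreasing. Moreover $x_k(t)\le2X_k(t)$ and $U_k(t+1)-U_k(t)\le\Delta_k(t)$. Without transfers, $X_k\equiv1$ for $k$ in the class of $i$, by Lemma~\ref{lem:classes}.

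\emph{Step 1: the agent's doubt.} Let $Y_t=\max_{j\in N}W_j(t)$ and $\rho_t=\sum_{j\in S}X_j(t)/W_j(t)$, and put
\[
Z_t=2\Gamma\rho_tY_t+2\max_{j\in N}X_j(t)+\one\{\max_b\tau_t(b,m_t)>\underline\ell/2\},\qquad\bar Z_t=\min\{1,Z_t\}.
\]
Clearly $\xi(x(t))\le\bar Z_t$. If $Z_t<1$ and $a_t\ne a$, then \eqref{eq:deviate} gives
\begin{equation}\label{eq:contain}
q_i\le\sum_{j\in S}x_j(t)q_j\le2\rho_t\sum_{j\in S}W_j(t)q_j\le Z_t\,q(N).
\end{equation}
In particular the agent's signal then lies in $E(x(t),Z_t)$.

For $j\in N$, whatever rule the agent follows,
\[
Ce_t\ge\PP_i[a_t\ne a]+\PP_j[a_t=a]\ge\EE_i\int\min\{f_i,W_j(t)f_j\}
\ge\EE_i[\min\{1,W_j(t)\}]\int\min_kf_k .
\]
The last integral is positive. By Jensen's inequality, $\EE_i[\min\{1,X_j(t)\}]\le\EE_i[\min\{1,W_j(t)\}]$. Also $\EE_i[\rho_t\mid m_t]=|S|$, so Jensen's inequality gives $\EE_i[\min\{1,\rho_tY_t\}]\le n\,\EE_i[\min\{1,Y_t\}]$. Applying Markov's inequality to the offers, we conclude that
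\begin{equation}\label{eq:Z}
\EE_i\sum_{t\le T}\bar Z_t\le C(R_T+B_T).
\end{equation}

\emph{Step 2: a random path.} Join $x(1),\dots,x(T)$ into a path, ordering simultaneous halvings arbitrarily. The $r$-th halving of coordinate $k$ takes place when $U_k$ reaches $r$. Let $u_{t,r}$ be the length of $[U_k(t),U_k(t+1)]\cap[r-1,r]$. For a halving that takes place, $\sum_{t<T}u_{t,r}=1$. If $u_{t,r}>0$, this halving is made at a position below $x(t)$ in every coordinate. Its price is therefore at most $\sum_{t<T}u_{t,r}c_k(x(t))$. Since $\sum_ru_{t,r}\le\Delta_k(t)$, the whole path costs at most $\sum_{t<T}\sum_kc_k(x(t))\Delta_k(t)$.

Let $\sigma=\sum_{t\le T}\bar Z_t$. The final position has $\xi(x(T))\le\min_{t\le T}\bar Z_t\le\sigma/T$. Halving each coordinate in $N$ another $\lceil\log_2^+\sigma\rceil\le\sigma$ times reaches $\xi\le1/T$. Thus, almost surely,
\begin{equation}\label{eq:pathwise}
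D_i^\circ(T)\le\sum_{t<T}\sum_kc_k(x(t))\Delta_k(t)+n\sum_{t\le T}\bar Z_t .
\end{equation}
In a learnable problem without transfers, no coordinate in the class of $i$ is halved. Then \eqref{eq:pathwise} holds for $D_i(T)$ as well.

\emph{Step 3: the price of one period.} Choose $z_0\in(0,1)$ with $\PP_k[q_i\le z_0]\le1/2$ for all $k$. Condition on the planner's history and $m_t$, which determine $x(t)$ and $Z_t$.

Suppose $Z_t\le z_0$ and $a_t=a$. By \eqref{eq:contain}, the probability $p=1-K_k^t(a)$ satisfies $p\le\PP_k[E(x(t),Z_t)]$ and $p\le1/2$. So $\Delta_k(t)\le-\log_2(1-p)\le2p$. Since $Z_t\ge\xi(x(t))$, definition \eqref{eq:price} gives
\begin{equation}\label{eq:quiet}
c_k(x(t))\Delta_k(t)\le2Z_t .
\end{equation}

In the remaining cases we use $c_k\le1$. For each action $b$, the log-sum inequality gives
\[
K_i^t(b)\log_2^+\frac{K_i^t(b)}{K_k^t(b)}\le\int_{\{a_t=b\}}f_i\log_2\frac1{q_k},
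\]
where the integral is over the signals that lead to $b$. If $Z_t>z_0$, the sum of the right side over all $b$ is a finite constant, and hence at most $C\bar Z_t$. If $Z_t\le z_0$, then by \eqref{eq:contain} every signal that leads to $b\ne a$ has $f_i\le Z_t\sum_jf_j$. The sum over $b\ne a$ is then at most $Z_t\sum_j\EE_j[\log_2(1/q_k)]\le CZ_t$.

It follows that $\EE_i[c_k(x(t))\Delta_k(t)]\le C\,\EE_i[\bar Z_t]$. Taking expectations in \eqref{eq:pathwise} and using \eqref{eq:Z} proves the lemma.
\end{proof}

\noindent\emph{Remark.} Finite divergences were used only after \eqref{eq:quiet}. If $R_T+B_T$ is bounded, then almost surely $\sum_t\bar Z_t<\infty$ and only finitely many dates have $Z_t>z_0$ or $a_t\ne a$. By \eqref{eq:quiet}, the right side of \eqref{eq:pathwise} is then almost surely bounded in $T$. The construction below does not use finite divergences either. So the criteria for efficiency in Theorems~\ref{thm:main} and~\ref{thm:integral} hold for all positive densities.

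\begin{proof}[\textbf{Proof of Lemma~\ref{lem:path}}]
For $m\ge0$ let $T_m=\sup\{T\in\mathbb N:D_i(T)\le2^m\}$, noting that $D_i(1)=0$. If $T_m$ is finite, let $P_m$ be an optimal path for $T_m$. If $T_m$ is infinite, there are arbitrarily long paths of price at most $2^m$. K\H{o}nig's lemma then gives an infinite path $P_m$ of price at most $2^m$. Along it $\xi\to0$, because each step costs at least $\xi$.

Follow $P_0,P_1,\dots$ in turn, ending with the first infinite one if there is one. While following $P_m$, replace each position by its coordinatewise minimum with the position already reached, and delete the steps that no longer move. This does not raise the price of any step. Given $T\ge2$, let $m$ be least with $D_i(T)\le2^m$. The combined path reaches $\xi\le1/T$ at a price below $2^{m+1}\le4D_i(T)$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:test}}]
Let $M=5n\Gamma$. Choose $\eps_0\le1/(2M)$ so small that
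\[
12n^2\Gamma(M+1)\log(1/\delta)\,\eps_0\le\delta .
\]
Write $c=c_k(x)$ and $N=N_i$. Pick $z\ge\xi(x)$ such that $p=\PP_k[E(x,z)]$ satisfies $z/p\le2c$. Then $2^{-r}\le z\le p$ and $Mz\le1$.

\emph{The decoy.} By \eqref{eq:small}, the set $E(x,z)\cap\{q_k>p/(2n)\}$ has $\PP_k$-probability at least $p/2$. So there is a state $j\in N$ for which
\[
E'=E(x,z)\cap\{q_k>p/(2n)\}\cap\{q_j\ge q(N)/n\}
\]
has $\PP_k[E']\ge p/(2n)$. On $E'$ we have $q(N)\ge2^{-r}q_k$. This is clear if $k\in N$, and otherwise it follows from $x_kq_k\le zq(N)$. Hence, on $E'$,
\begin{equation}\label{eq:slack}
z\,q(N)\ge\frac{8^{-r}}{2n}\ge2\eta^{1+r}.
\end{equation}

\emph{The test.} Let $g\in G$ represent the class of $j$. By learnability $N_g=N_j$, and $g\ne i$. The test lasts $d=\lceil(2n/p)\log(1/\delta)\rceil$ periods, so that $dz\le6n\log(1/\delta)\,c$. In each period, the planner sends a special message $\star$ with probability one if his guess is $i$, and independently with probability $Mz$ if his guess is $g$. In all other cases he recommends the optimal action for his guess. If his guess is $i$, he raises the alarm when some agent in the test does not choose $a^*(i)$.

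In every period of the test, $\star$ has the weights
\[
w_h=A_{hi}+Mz\,A_{hg}.
\]
Given the state and any past in $\mathcal R$ with guess $i$, the actions during the test are i.i.d.

\emph{State $k$.} By \eqref{eq:invariant} and \eqref{eq:slack}, a signal in $E'$ satisfies
\[
\sum_{h\in N_j}w_hq_h\le\sum_{h\in S_i}x_hq_h+2\eta^{1+r}\le2z\,q(N),
\qquad
w_jq_j\ge\frac{Mz}{2n}\,q(N)>2\Gamma z\,q(N).
\]
By \eqref{eq:deviate} applied to state $j$, an agent with this signal and the message $\star$ chooses $a^*(j)\ne a^*(i)$. So the probability of no alarm is at most $(1-p/(2n))^d\le\delta$.

\emph{State $i$.} We have $w_i\ge1/2$, and $w_h\le(M+1)z$ for $h\in N$. By \eqref{eq:deviate}, an agent who receives $\star$ leaves $a^*(i)$ only if $q_i\le2\Gamma(M+1)z$. By \eqref{eq:small}, the probability of an alarm is at most $2n\Gamma(M+1)dz\le\delta$.

\emph{The loss.} An agent could answer $\star$ with $a^*(i)$ and obey all other messages. She would then err only if $\star$ was sent under the guess $g$, or if the guess calls for a wrong action. This occurs on $\mathcal R$ with probability at most $Mz+n\eta^{1+r}\le(M+1)z$. Her actual expected loss is no larger. The test therefore contributes at most $(M+1)dz\le Cc$.
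\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:balance}}]
Note that $\eps\le\max_i(1-A_{ii})\le1/8$. Let $v_i=2\eps-\PP_i[\mathrm{stop}]\in[\eps,2\eps]$ for $i\in G$, and let $y=A^{-1}v$. Since $\|A^{-1}-\mathrm{Id}\|\le1/7$, each $y_g$ is within $2\eps/7$ of $v_g$, and so lies in $[0,1]$. On ``continue'' with guess $g$, stop with probability $y_g$. In state $i\in G$ the probability of stopping becomes $\PP_i[\mathrm{stop}]+(Ay)_i=2\eps$. By Lemma~\ref{lem:classes}, the same holds in every state.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Suppose two states in one class have different optimal actions. By Lemma~\ref{lem:classes}, $a_t$ has the same law in both, so $e_t\ge\underline\ell\min_k\mu_k$ and $R_T^*\asymp T$.

Now let the problem be learnable. Lemma~\ref{lem:lower} gives (iii) and the lower bound in (i). It remains to construct one policy with $R_T\le CD(T)$ for all $T\ge2$, since (i) and (ii) then follow.

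\emph{An attempt.} For each $i\in G$ fix the path of Lemma~\ref{lem:path}. It has finitely many steps of each rank, since a step of rank $r$ is one of the first $r+1$ halvings of its coordinate. An attempt begins with an identification block with error $\delta$. The output is the planner's guess for the whole attempt. Rounds $r=0,1,2,\dots$ follow, on a timetable that does not depend on the guess.

In round $r$ the planner takes each $i\in G$ in turn, and each step of rank $r$ on its path, in path order. If the step halves coordinate $k$, he runs a test of $i$ against $k$:
\begin{itemize}
\item If the price is at most $\eps_0$, he uses the test of Lemma~\ref{lem:test}, where $\mathcal R$ is the event that the attempt is still running.
\item Otherwise he runs a new identification block, revealing nothing about the past except that the attempt is still running. He raises the alarm if its output is not $i$.
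\end{itemize}
After the test, he \emph{rejects} his guess if it is $i$ and at least half of the tests of $i$ against $k$ so far have raised alarms. Rejection ends the attempt. He also ends the attempt at the additional histories given by Lemma~\ref{lem:balance}. Round $r$ closes with $2^r$ periods in which he recommends the optimal action for his guess.

\emph{The attempt is well defined.} We show by induction that all tests are valid and that Lemmas~\ref{lem:test} and~\ref{lem:balance} apply whenever they are used. Suppose this holds for all tests run so far. For given $i$ and $k$, call an outcome wrong if it is an alarm in state $i$, or no alarm in state $k$. In either of these states, given the guess $i$, the probability that the first $m$ tests of $i$ against $k$ are run and at least half have wrong outcomes is at most $2^m\delta^{m/2}=\eta^m$.

In state $i\in G$, the total probability of rejection so far is therefore at most $\delta+n\sum_{m\ge1}\eta^m\le3n\eta$. Each use of Lemma~\ref{lem:balance} ends the attempt with a probability of at most twice the sum, over $i\in G$, of the current rejection probabilities. So in every state, the probability that the attempt has ended is at most $6n^2\eta=3/32$.

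Write $A_{hg}=\PP_h[\mathcal R,\ \text{guess}=g]$. Both before and after the additional stopping, the restriction of $A$ to $G\times G$ satisfies $\|A-\mathrm{Id}\|\le2\delta+3/32\le1/8$. Thus Lemma~\ref{lem:balance} applies, and the first line of \eqref{eq:invariant} holds. Moreover $\mathcal R$ has the same probability in all states. Agents in a new identification block therefore behave exactly as in the original block, which makes that kind of test valid.

For $h$ outside the class of $g$, after $m$ tests of $g$ against $h$ we have
\begin{equation}\label{eq:decay}
A_{hg}\le\delta\eta^m\le\eta^{1+m}.
\end{equation}
If $h\in N_g$, then $x_h\le\xi(x)$ along the path of $g$, so the successive halvings of $h$ have ranks $0,1,2,\dots$. At least $r$ of them are tested before round $r$. This gives the second line of \eqref{eq:invariant}.

For the third line, consider a step of rank $r$ at position $x$ on the path of $i$. Let $h\in S_i$ and $x_h=2^{-m}$. There is nothing to prove if $m=0$. Otherwise, the $m$ earlier halvings of $h$ took place at positions with $\xi\ge\xi(x)\ge2^{-r}$. The first $\min\{m,r+1\}$ of them have rank at most $r$ and have already been tested. So \eqref{eq:decay} gives $A_{hi}\le2^{-m}+\eta^{1+r}$. Lemma~\ref{lem:test} applies, and the induction is complete.

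\emph{The loss of an attempt.} Each test contributes at most $C$ times the price of its step. For the cheap steps this is Lemma~\ref{lem:test}. For the others it holds because the block has fixed length and the price exceeds $\eps_0$. The closing periods of all rounds contribute at most $\sum_r2^rn\eta^{1+r}\le C$.

At least $2^r$ periods precede round $r$. So a step tested in the first $T$ periods has $\xi\ge2^{-r}>1/T$. By Lemma~\ref{lem:path}, the first $T$ periods of an attempt contribute at most $C+C\sum_{i\in G}D_i(T)\le CD(T)$.

\emph{The policy.} When an attempt ends, the planner begins a new one. Each agent is told the starting date of the current attempt and the message that this attempt prescribes. The duration of an attempt has the same law in every state. By induction on $s$, the event that an attempt starts at date $s$ has the same probability in every state, and agents in that attempt behave as in the first one. The expected number of attempts is at most $1/(1-3/32)<2$. Hence $R_T\le CD(T)$.
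\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:integral}}]
For a distribution function $F$ on $[0,1]$, let $\varphi_F(x)=\inf_{x\le z\le1}z/F(z)\le1$. We claim that
\[
x/\widehat F(x)\le\varphi_F(x)\le2x/\widehat F(x).
\]
The first inequality holds because $\widehat F(z)/z$ is nonincreasing. The second holds because the affine function $z\mapsto(x+z)/\varphi_F(x)$ majorizes $F$, and hence $\widehat F$. The ratio $x/\widehat F(x)$ changes by at most a factor of two when $x$ doubles. So, with $m=\lceil\log_2T\rceil$,
\begin{equation}\label{eq:sum}
\sum_{r=0}^{m-1}\varphi_F(2^{-r})\asymp\int_{1/T}^1\frac{dx}{\widehat F(x)} .
\end{equation}

\emph{Lower bound.} For every $k\in N_i$ and $r<m$, a path that reaches $\xi\le1/T$ halves $x_k$ from the value $2^{-r}$. At that step $\xi(x)\ge2^{-r}$. Since $E(x,z)\subseteq\{q_i\le z\}$, the price is at least $\varphi_{F_{ki}}(2^{-r})$. By \eqref{eq:sum}, $I(T)\le C\max_iD_i^\circ(T)$. Lemma~\ref{lem:lower} now gives the first assertion.

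\emph{Upper bound.} Let $Q_{ki}(x)=\PP_k[q(S_i)\le x]$. Consider the path that halves the coordinates in $N_i$ cyclically and leaves the others at one. During cycle $r=0,1,\dots$ it has $\xi=2^{-r}$. For $z\le1/2$ we have $\{q(S_i)\le z\}\subseteq E(x,2z)$, and for $z>1/2$ we have $1\le2z/Q_{ki}(z)$. So halving $k$ in cycle $r$ costs at most $2\varphi_{Q_{ki}}(2^{-r})$, and
\[
D_i(T)\le C\sum_{k\in N_i}\int_{1/T}^1\frac{dx}{\widehat Q_{ki}(x)} .
\]
If $a^*$ is one-to-one, then $Q_{ki}=F_{ki}$ and $D(T)\le CI(T)$.

Suppose instead that the problem is monotone. Let $h=\max S_i$ and $k>h$; the case $k<\min S_i$ is symmetric. Fix a signal $s_0$. There is $\Lambda\ge1$ such that $f_k\le\Lambda f_h$ at signals $s\le s_0$, and $f_j\le\Lambda f_h$ for all $j\le h$ at signals $s>s_0$. Using \eqref{eq:small} on the first set of signals and $q(S_i)\le n\Lambda q_h$ on the second,
\[
F_{kh}(x)\le n\Lambda x+Q_{ki}(n\Lambda x)\le2n\Lambda\,\widehat Q_{ki}(x).
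\]
The last inequality uses concavity and $\widehat Q_{ki}(x)\ge x$. Hence $\widehat F_{kh}\le2n\Lambda\widehat Q_{ki}$. Since $k\in N_h$, we again obtain $D(T)\le CI(T)$. Theorem~\ref{thm:main} gives the remaining assertions.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:decoy}}]
Take the signals \eqref{eq:example}. They have finite divergences. Because they are informative, the first agent is correct with probability above $1/3$. If her action had the same law in two states, cyclic symmetry would give it the same law in all three, and she would be correct with probability $1/3$. So all classes are singletons.

On the labels $h=i,\ i+1,\ i+2$, the ratio $f_i/f_{i+2}$ equals, respectively,
\[
\frac\gamma\beta u^{\gamma-\beta},\qquad\beta u^{\beta-1},\qquad\frac1{\gamma u^{\gamma-1}} .
\]
In state $i+2$, the distribution function of $u$ is $u^\beta$ on the first label and $u$ on the second. Thus $H_{i+2,i}(x)$ is of order $x^\alpha$, where
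\[
\alpha=\min\Big\{\frac\beta{\gamma-\beta},\ \frac1{\beta-1}\Big\}\ge1 .
\]
The ratio $f_i/f_{i+1}$ equals $\gamma u^{\gamma-1}$ on the label $h=i$ and is bounded away from zero on the other labels. So $H_{i+1,i}(x)$ is of order $x^{1/(\gamma-1)}$. The signals are therefore tail-regular, and (i) follows from Proposition~\ref{prop:full}.

Any two states can be written as $i$ and $i+2$. In the problem with only these states, $F_{i+2,i}(x)\le H_{i+2,i}(2x)=O(x)$ for $x\le1/2$. Hence $I(T)\asymp\log T$, and (ii) follows from Theorem~\ref{thm:integral}.

With all three states, $q_i\le f_i/f_{i+1}=\gamma u^{\gamma-1}$ on the label $h=i$. So for both $k\ne i$,
\[
F_{ki}(x)\ge\tfrac13(x/\gamma)^{\beta/(\gamma-1)} .
\]
Since $\beta<\gamma-1$, the integrals in Theorem~\ref{thm:integral} converge. This proves (iii).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:constant}}]
\emph{Lower bound.} Fix a policy. Let $w_k(t)$ be the density of the law of $m_t$ in state $k$ with respect to its unconditional law. The vectors $w(t)$ are bounded, positive and constant on classes. Let $\PP_k^T$ be the law of the planner's history through date $T$ in state $k$. By the definition of $L$ and the chain rule for divergences,
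\[
R_T=\sum_{t\le T}\EE[L(w(t))],\qquad\KL(\PP_i^T\|\PP_j^T)=\sum_{t\le T}\EE[J_{ij}(w(t))].
\]
The mean of a bounded random vector in finite dimension lies in the convex hull of its range. By homogeneity, these totals therefore equal $\sum_lL(w^l)$ and $\sum_lJ_{ij}(w^l)$ for one finite list $(w^l)$.

Some $t\le T$ has $e_t\le R_T/T$. The Bretagnolle--Huber inequality states that $P[V]+Q[V^c]\ge\frac12e^{-\KL(P\|Q)}$ for probability measures $P,Q$ and any event $V$. Taking $V=\{a_t\ne a^*(i)\}$ gives $\KL(\PP_i^T\|\PP_j^T)\ge\log(T/(CR_T))$ for all $j\in N_i$. Hence $R_T\ge\kappa\log(T/(CR_T))$. Since $R_T^*=O(\log T)$ by Theorem~\ref{thm:main}, we get $\liminf R_T^*/\log T\ge\kappa$.

\emph{Upper bound.} Fix $\eps>0$. Take a list with $\sum_lL(w^l)\le\kappa+\eps$ and $\sum_lJ_{ij}(w^l)>1$ for all $i$ and $j\in N_i$. Choose $\lambda>0$ with $\lambda\sum_lw_k^l<1$ for all $k$. Run an identification block with a small error $\delta'\le1/24$. Let $A=(\PP_i[\text{guess}=g])_{i,g\in G}$ and $v^l=\lambda A^{-1}w^l$. If $\delta'$ is small enough, then $v_g^l>0$, $\sum_lv_g^l<1$, and
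\begin{equation}\label{eq:drift}
\sum_lv_i^l\,\KL\big(K_i(\cdot\mid w^l)\,\big\|\,K_j(\cdot\mid w^l)\big)>\lambda\qquad\text{for }i\in G,\ j\in N_i .
\end{equation}

In each of the next $\lceil\lambda^{-1}\log T\rceil$ periods, a planner with guess $g$ independently sends the numbered message $l$ with probability $v_g^l$. This message has probability exactly $\lambda w_k^l$ in state $k$. So the numbered messages contribute at most $(\kappa+\eps)\log T+C$ to the loss.

Let $\Lambda_k$ be the product of $K_k(a_t\mid w^l)$ over the numbered messages sent so far. When he sends no numbered message, the planner recommends $a^*(k)$ for a state $k$ that maximizes $\Lambda_k$. Given the state and the guess, the increments of $(\log\Lambda_k)_k$ are i.i.d. In state $i$, those of $\log(\Lambda_i/\Lambda_j)$ have positive mean for every $j\in N_i$. By the law of large numbers, the recommendation is correct with probability tending to one. These messages therefore contribute $o(\log T)$.

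At the end of this phase, a planner with guess $g$ continues if $\Lambda_g\ge T\Lambda_j$ for all $j\in N_g$, and stops otherwise. Given state $j$ and guess $g$, the ratio $\Lambda_g/\Lambda_j$ has mean one. So $\PP_j[\text{continue},\ \text{guess}=g]\le1/T$ for $j\in N_g$. By \eqref{eq:drift} and the law of large numbers, $\PP_i[\text{continue},\ \text{guess}=i]\ge1-2\delta'$ for $i\in G$ and large $T$. By Lemma~\ref{lem:balance}, he can make the probability of stopping equal across states and at most $4\delta'$.

If he continues, he recommends $a^*(g)$ until date $T$, which contributes at most $n$. If he stops, he announces this and starts the policy of Theorem~\ref{thm:main}. That contributes at most $4\delta'C\log T$, with $C$ independent of $\delta'$. Thus $\limsup R_T^*/\log T\le\kappa+\eps+4\delta'C$. Letting $\delta'$ and then $\eps$ tend to zero completes the proof.
\end{proof}

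\begin{thebibliography}{99}

\bibitem[Acemoglu et~al.(2011)Acemoglu, Dahleh, Lobel, and Ozdaglar]{ADLO11}
Acemoglu, D., M.~A. Dahleh, I.~Lobel, and A.~Ozdaglar (2011). Bayesian learning in social networks. \emph{Review of Economic Studies} 78, 1201--1236.

\bibitem[Arieli and Mueller-Frank(2021)]{AMF21}
Arieli, I., and M.~Mueller-Frank (2021). A general analysis of sequential social learning. \emph{Mathematics of Operations Research} 46, 1235--1249.

\bibitem[Banerjee(1992)]{Ban92}
Banerjee, A.~V. (1992). A simple model of herd behavior. \emph{Quarterly Journal of Economics} 107, 797--817.

\bibitem[Bikhchandani et~al.(1992)Bikhchandani, Hirshleifer, and Welch]{BHW92}
Bikhchandani, S., D.~Hirshleifer, and I.~Welch (1992). A theory of fads, fashion, custom, and cultural change as informational cascades. \emph{Journal of Political Economy} 100, 992--1026.

\bibitem[Brandl et~al.(2026)Brandl, Huang, and Jain]{BHJ26}
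Brandl, F., W.~Huang, and A.~Jain (2026). On the inefficiency of social learning. arXiv:2602.08812.

\bibitem[Che and H\"orner(2018)]{CH18}
Che, Y.-K., and J.~H\"orner (2018). Recommender systems as mechanisms for social learning. \emph{Quarterly Journal of Economics} 133, 871--925.

\bibitem[Graves and Lai(1997)]{GL97}
Graves, T.~L., and T.~L. Lai (1997). Asymptotically efficient adaptive choice of control laws in controlled Markov chains. \emph{SIAM Journal on Control and Optimization} 35, 715--743.

\bibitem[Hann-Caruthers et~al.(2018)Hann-Caruthers, Martynov, and Tamuz]{HMT18}
Hann-Caruthers, W., V.~V. Martynov, and O.~Tamuz (2018). The speed of sequential asymptotic learning. \emph{Journal of Economic Theory} 173, 383--409.

\bibitem[Kartik et~al.(2024)Kartik, Lee, Liu, and Rappoport]{KLLR24}
Kartik, N., S.~Lee, T.~Liu, and D.~Rappoport (2024). Beyond unbounded beliefs: How preferences and information interplay in social learning. \emph{Econometrica} 92, 1033--1062.

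\bibitem[Koh and Li(2026)]{KL26}
Koh, A., and R.~Li (2026). Balanced social learning. arXiv:2610.25814.

\bibitem[Kremer et~al.(2014)Kremer, Mansour, and Perry]{KMP14}
Kremer, I., Y.~Mansour, and M.~Perry (2014). Implementing the ``wisdom of the crowd''. \emph{Journal of Political Economy} 122, 988--1012.

\bibitem[Lai and Robbins(1985)]{LR85}
Lai, T.~L., and H.~Robbins (1985). Asymptotically efficient adaptive allocation rules. \emph{Advances in Applied Mathematics} 6, 4--22.

\bibitem[Mansour et~al.(2016)Mansour, Slivkins, Syrgkanis, and Wu]{MSSW16}
Mansour, Y., A.~Slivkins, V.~Syrgkanis, and Z.~S. Wu (2016). Bayesian exploration: Incentivizing exploration in Bayesian games. arXiv:1602.07570.

\bibitem[Peres et~al.(2020)Peres, R\'acz, Sly, and Stuhl]{PRSS20}
Peres, Y., M.~Z. R\'acz, A.~Sly, and I.~Stuhl (2020). How fragile are information cascades? \emph{Annals of Applied Probability} 30, 2796--2814.

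\bibitem[Rosenberg and Vieille(2019)]{RV19}
Rosenberg, D., and N.~Vieille (2019). On the efficiency of social learning. \emph{Econometrica} 87, 2141--2168.

\bibitem[Sgroi(2002)]{Sgr02}
Sgroi, D. (2002). Optimizing information in the herd: Guinea pigs, profits, and welfare. \emph{Games and Economic Behavior} 39, 137--166.

\bibitem[Smith and S{\o}rensen(2000)]{SS00}
Smith, L., and P.~S{\o}rensen (2000). Pathological outcomes of observational learning. \emph{Econometrica} 68, 371--398.

\bibitem[Sugano(2026)]{Sug26}
Sugano, T. (2026). Social learning on deterministic networks. arXiv:2612.21919.

\end{thebibliography}

\end{document}
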